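\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newcommand{\mbf}{\mathbf}
\newcommand{\mcl}{\mathcal}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Solving the Data Exchange Problem\\ by Pairwise Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the data exchange problem, $m$ users hold linear combinations of $N$ packets and broadcast until each of them can decode every packet. Milosavljevic, Pawar, El Rouayheb, Gastpar and Ramchandran proved that a scheme minimizing any non-decreasing separable convex cost can be found in deterministic polynomial time. Their proof uses Dilworth truncation, submodular function minimization, multicast network coding and matrix completion. We give a short, self-contained proof that uses none of these. It rests on one observation: whenever a code delivers less to a user than the cut-set bound allows, some transmission is wasted on a \emph{pair} of users, and that transmission can be repaired. The resulting algorithm finds the rates and the code together in $\mcl{O}(m^4N^3\log N)$ operations, over any field with at least $m-1$ elements. We also recover the randomized algorithm and the extension to capacity constraints.
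\end{abstract}

\section{Introduction}\label{sec:intro}

When a base station sends a file to nearby devices over a lossy link, each device may end up with a different part of it. If the parts together determine the file, the devices can finish the download by broadcasting to one another. One then wants to decide who should send what, so that everyone decodes at the least cost. The cost may count transmissions, weight them by sender, or penalize an uneven load.

Consider three users who hold $\{w_1\}$, $\{w_1,w_2\}$ and $\{w_2,w_3\}$. Two broadcasts suffice: user~2 sends $w_1+w_2$ and user~3 sends $w_3$. Suppose that we have picked these senders but a poor code, in which user~2 sends $w_1$ and user~3 sends $w_2$. User~1 cannot decode, and changing only one of the two broadcasts will not let it decode. The fault becomes visible when users~1 and~2 pool their data. This pair learns nothing from user~3, although user~3 has something that the pair lacks. Once user~3 switches to $w_3$, a second change completes the code.

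The cut-set bound involves all subsets of users, so one might expect larger examples to require pooling larger groups. We show that pairs always suffice.

\subsection*{Contributions}

We reprove the main results of Milosavljevic \emph{et al.}~\cite{MPEGR}, with coded side-information and arbitrary non-decreasing convex costs.
\begin{enumerate}
\item We give a repair rule that changes one transmission at a time and stops only when every user meets its cut-set bound. This single rule proves achievability, constructs the code, and supplies the feasibility test for a greedy choice of rates.
\item We obtain a deterministic algorithm of complexity $\mcl{O}(m^4N^3\log N)$, code construction included. The bounds stated in~\cite{MPEGR} are $\mcl{O}((m^6N^3+m^7)\log N)$ and $\mcl{O}((N^2m^4\log m+N^5m^4)\log N)$. The field size $q>m$ required there becomes $q\geq m-1$.
\item We derive the randomized algorithm, with complexity $\mcl{O}(mN^3\log N)$, and the versions of both algorithms with capacity constraints.
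\end{enumerate}
The deterministic results use only elementary linear algebra and convexity. The randomized result also uses the Schwartz--Zippel lemma.

\subsection*{Literature Overview}

The problem is due to El Rouayheb \emph{et al.}~\cite{ESS}, and its cut-set region goes back to Csisz\'ar and Narayan~\cite{CN}. For uncoded packets, Sprintson \emph{et al.} gave randomized~\cite{SSBEr} and deterministic~\cite{SSBEd} greedy algorithms that minimize the number of transmissions, and Ozgul and Sprintson~\cite{OS} gave a randomized one for linear costs. The algorithms of Courtade and Wesel~\cite{CW} and of~\cite{MPEGR} find the rates by submodular optimization and leave the code to a separate network coding step. Ding \emph{et al.} studied fairness through discrete convexity~\cite{DKS} and accelerated the rate computation by parametric submodular minimization~\cite{DSR}. Li and Gastpar~\cite{LG} avoid submodular minimization for uncoded packets and linear costs, and report complexity $\mcl{O}(m^3N^3\log N)$ in that setting.

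Several of our ingredients are borrowed. The greedy rule and the search over the sum-rate are those of the randomized algorithms in~\cite{OS,MPEGR}. We analyze the rule by the classical exchange argument for resource allocation~\cite{FG}. For a single receiver, the formula in Theorem~\ref{thm:repair} is a form of Rado's theorem~\cite{Rado}. Reaching maximum rank by local changes, with a secondary measure of progress, is an idea of Geelen~\cite{Geelen}; see~\cite{HKM,IKS} for other completion algorithms. Choosing a vector outside one subspace per receiver is the method of Jaggi \emph{et al.}~\cite{Jaggi}. What is new, to our knowledge, is the pairwise criterion of Lemmas~\ref{lm:pairs} and~\ref{lm:replace}, which needs no augmenting paths and protects all receivers at once.

Section~\ref{sec:model} sets up the problem and states the main theorems. Section~\ref{sec:det} chooses the rates, and Section~\ref{sec:code} gives the repair rule. Sections~\ref{sec:rand} and~\ref{sec:cap} treat randomization and capacity constraints, and Section~\ref{sec:conclusion} concludes. Proofs not given in the text are in the appendices.

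\section{System Model and Preliminaries}\label{sec:model}

The file is a column vector $\mbf{w}\in\Fq^N$. User $i\in\mcl{M}=\{1,\ldots,m\}$ observes $\mbf{A}_i\mbf{w}$, where $\mbf{A}_i$ is a known matrix with independent rows and row space $V_i$. For $\mcl{S}\subseteq\mcl{M}$ and $\mbf{y}\in\mathbb{R}^m$, write
\[
V_{\mcl{S}}=\sum_{i\in\mcl{S}}V_i,\quad r(\mcl{S})=\dim V_{\mcl{S}},\quad y(\mcl{S})=\sum_{i\in\mcl{S}}y_i .
\]
We assume $r(\mcl{M})=N$. Since $V_{\mcl{S}\cap\mcl{S}'}\subseteq V_{\mcl{S}}\cap V_{\mcl{S}'}$, the dimension formula gives
\begin{equation}
r(\mcl{S}\cap\mcl{S}')+r(\mcl{S}\cup\mcl{S}')\leq r(\mcl{S})+r(\mcl{S}'). \label{eq:submod}
\end{equation}

In a communication scheme, user $i$ broadcasts $R_i$ symbols of $\Fq$ without noise, each a function of its observation and of earlier broadcasts. The integer vector $\mbf{R}$ is \emph{achievable} if some such scheme lets every user decode $\mbf{w}$. Its cost is
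\[
\Phi(\mbf{R})=\sum_{i=1}^m\varphi_i(R_i),
\]
where each $\varphi_i$ is convex and non-decreasing on the non-negative integers. We extend $\varphi_i$ to $[0,\infty)$ by linear interpolation, which preserves both properties.

\begin{remark}\label{rmk:cut}
Every achievable vector lies in the cut-set region
\[
\mcl{R}=\{\mbf{y}\in\mathbb{R}_{\geq0}^m:\ r(\mcl{S})+y(\mcl{M}\setminus\mcl{S})\geq N\ \ \forall\,\mcl{S}\neq\emptyset\}.
\]
Indeed, the observations of $\mcl{S}$ and the broadcasts from outside $\mcl{S}$ take at most $q^{r(\mcl{S})+R(\mcl{M}\setminus\mcl{S})}$ values, and they determine $\mbf{w}$.
\end{remark}

\begin{definition}
A \emph{code} is a list $B$ of row vectors, in which each entry $b$ has a sender $l$ with $b\in V_l$. It instructs user $l$ to broadcast $b\mbf{w}$. Zero and repeated vectors are allowed. The rate vector $\mbf{R}$ of $B$ counts the entries of each sender. With $\spn{B}$ denoting the span, put
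\[
d(i)=\dim(V_i+\spn{B}),\quad d(i,j)=\dim(V_i+V_j+\spn{B}).
\]
The code is \emph{complete} if $d(i)=N$ for all $i$, that is, if everyone can decode.
\end{definition}

If $i\in\mcl{S}$, then $V_i+\spn{B}$ lies in the span of $V_{\mcl{S}}$ and the vectors sent from outside $\mcl{S}$. Hence
\begin{equation}
d(i)\leq\rho_i(\mbf{R})\triangleq\min_{\mcl{S}\ni i}\{r(\mcl{S})+R(\mcl{M}\setminus\mcl{S})\}. \label{eq:rho}
\end{equation}

\begin{theorem}\label{thm:repair}
Let $q\geq m-1$. By changing its vectors but not their senders, any code can be repaired so that $d(i)=\rho_i(\mbf{R})$ for all $i$. In particular, every integer vector in $\mcl{R}$ is the rate vector of a complete code.
\end{theorem}

Theorem~\ref{thm:repair} is proved in Section~\ref{sec:code}. The main result is the following. We count field operations, evaluations of the $\varphi_i$, and arithmetic on costs at unit price.

\begin{theorem}\label{thm:main}
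Let $q\geq m-1$. A deterministic algorithm finds, in $\mcl{O}(m^4N^3\log N)$ operations, a complete code whose cost is minimum among all schemes, linear or not. The same holds under integer constraints $R_i\leq c_i$, in which case the algorithm also detects infeasibility.
\end{theorem}

\section{Deterministic Algorithm}\label{sec:det}

As in~\cite{MPEGR}, we first fix the total number $\beta$ of transmissions and then search over $\beta$. Throughout this section $q\geq m-1$.

\subsection{Optimization with a fixed sum-rate}

Define
\[
P_\beta=\{\mbf{y}\in\mcl{R}:y(\mcl{M})=\beta\},\qquad h(\beta)=\min_{\mbf{y}\in P_\beta}\Phi(\mbf{y}),
\]
with $h(\beta)=\infty$ if $P_\beta$ is empty. The minimum is over \emph{real} vectors, which will make the convexity of $h$ immediate.

A user learns nothing from its own broadcast. Algorithm~\ref{alg:greedy} therefore lets a user send only if it needs fewer symbols than remain in the budget, and it picks the cheapest such user.

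\begin{algorithm}[h]
\caption{Greedy algorithm for an integer budget $\beta\geq0$}
\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Let $B$ be the empty code, so that $\mbf{R}=\mbf{0}$.
\WHILE{$R(\mcl{M})<\beta$}
\STATE Let $\mcl{T}=\{i:N-d(i)<\beta-R(\mcl{M})\}$. If $\mcl{T}=\emptyset$, stop and report ``infeasible''.
\STATE Take the first $i\in\mcl{T}$ that minimizes the increment $\Delta_i=\varphi_i(R_i+1)-\varphi_i(R_i)$.
\STATE Append to $B$ a zero vector with sender $i$, and repair $B$ as in Theorem~\ref{thm:repair}. \label{step:send}
\ENDWHILE
\STATE Return $B$ if it is complete, and otherwise report ``infeasible''.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:greedy}
If $P_\beta\neq\emptyset$, Algorithm~\ref{alg:greedy} returns a complete code with $\beta$ transmissions and cost $h(\beta)$. Otherwise it reports ``infeasible''.
\end{lemma}
The proof is in Appendix~\ref{app:greedy}. Taking $\varphi_i(x)=x\log x$ solves the fixed-budget fairness problem of~\cite{MPEGR}.

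\subsection{Finding the optimal sum-rate}

\begin{lemma}\label{lm:budget}
The function $h$ is convex, $h(N)$ is finite, and every achievable $\mbf{R}$ satisfies $\Phi(\mbf{R})\geq h(\beta)$ for some $\beta\in\{0,\ldots,N\}$.
\end{lemma}
The proof is in Appendix~\ref{app:budget}. By convexity, the integers $\beta<N$ with $h(\beta)=\infty$ or $h(\beta)>h(\beta+1)$ form an initial segment of $\{0,\ldots,N\}$. The first integer after this segment minimizes $h$ on $\{0,\ldots,N\}$, and binary search finds it with $\mcl{O}(\log N)$ runs of Algorithm~\ref{alg:greedy}. By Lemmas~\ref{lm:greedy} and~\ref{lm:budget}, the code returned for this budget is optimal among all schemes.

Each run takes $\mcl{O}(m^4N^3)$ operations by Lemma~\ref{lm:time} below. This gives the first assertion of Theorem~\ref{thm:main}. The second is proved in Section~\ref{sec:cap}.

\section{Code Construction}\label{sec:code}

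We now prove Theorem~\ref{thm:repair}. Fix a user $i$, and put
\[
W=V_i+\spn{B},\qquad \mcl{K}=\{j:V_j\subseteq W\}.
\]
Thus $\mcl{K}$ consists of the users whose observations $i$ can reconstruct. It contains $i$, and $j\in\mcl{K}$ exactly when $d(i,j)=d(i)$. Write $B-b$ for the list $B$ with the entry $b$ removed.

\begin{definition}
An entry $b$ of $B$ is \emph{wasted for $i$} if its sender is not in $\mcl{K}$ and, for some $j\in\mcl{K}$,
\begin{equation}
V_i+V_j+\spn{B-b}=W. \label{eq:wasted}
\end{equation}
\end{definition}
In words, the pair $\{i,j\}$ does not need $b$, although the sender of $b$ knows something that the pair does not. The case $j=i$ is allowed.

\begin{lemma}\label{lm:pairs}
If no entry is wasted for $i$, then $d(i)=\rho_i(\mbf{R})$.
\end{lemma}

\begin{lemma}\label{lm:replace}
Let $q\geq m-1$. Let $b$ be wasted for $i$, with sender $l$, and let $a\in V_l\setminus W$. For some $\lambda\in\Fq$, replacing $b$ by $a+\lambda b$ lowers no $d(j)$, and either raises $d(i)$ or strictly shrinks $\mcl{K}$.
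\end{lemma}
The proofs are in Appendices~\ref{app:pairs} and~\ref{app:replace}.

\begin{algorithm}[h]
\caption{Pairwise repair}
\label{alg:repair}
\begin{algorithmic}[1]
\FOR{$i=1$ to $m$}
\WHILE{some entry $b$ is wasted for $i$}
\STATE Replace $b$ by $a+\lambda b$ as in Lemma~\ref{lm:replace}.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

Since $1\leq|\mcl{K}|\leq m$, the inner loop of Algorithm~\ref{alg:repair} makes at most $m$ replacements for each value of $d(i)$. So it terminates, and then $d(i)=\rho_i(\mbf{R})$ by Lemma~\ref{lm:pairs}. Later replacements do not lower $d(i)$. This proves the first assertion of Theorem~\ref{thm:repair}. For the second, repair the all-zero code with rate vector $\mbf{R}\in\mcl{R}$, and note that $\rho_i(\mbf{R})\geq N$ for all $i$.

\begin{example}
In the poor code of Section~\ref{sec:intro}, user~2 sends the unit vector $e_1$ and user~3 sends $e_2$. For $i=1$ we have $W=\spn{e_1,e_2}$ and $\mcl{K}=\{1,2\}$. The entry $e_2$ is wasted, with $j=2$. Replacing it by $e_3$ leaves $d(1)=2$ and shrinks $\mcl{K}$ to $\{1\}$. Now $e_1$ is wasted, with $j=1$, and is replaced by $e_2+\lambda e_1$. The choice $\lambda=0$ would lower $d(3)$, while $\lambda=1$ gives a complete code.
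\end{example}

\begin{lemma}\label{lm:time}
For $\beta\leq N$, Algorithm~\ref{alg:greedy}, with its repairs done by Algorithm~\ref{alg:repair}, takes $\mcl{O}(m^4N^3)$ operations.
\end{lemma}
The proof is in Appendix~\ref{app:time}.

\begin{remark}
Theorem~\ref{thm:repair} fails for $q=m-2$. Let $N=2$, let user~1 know the file, and give the other users the $q+1$ different lines of $\Fq^2$. Then $(1,0,\ldots,0)\in\mcl{R}$, but any vector sent by user~1 lies on one of these lines.
\end{remark}

\section{Randomized Algorithm}\label{sec:rand}

Over a large field the repairs can be skipped. In Step~\ref{step:send} of Algorithm~\ref{alg:greedy}, simply append a uniformly random vector of $V_i$. This is the randomized algorithm of~\cite{MPEGR}, and the probability bound below has the form familiar from random network coding~\cite{Ho}.

\begin{theorem}\label{thm:rand}
Let $q>m$. With probability at least $(1-m/q)^\beta$, the randomized algorithm satisfies the conclusion of Lemma~\ref{lm:greedy}. For $\beta\leq N$ it takes $\mcl{O}(mN^3)$ operations.
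\end{theorem}
The proof is in Appendix~\ref{app:rand}. With the binary search, we obtain an optimal code in $\mcl{O}(mN^3\log N)$ operations, except with probability $\mcl{O}(mN\log N/q)$.

\section{Capacity Constraints}\label{sec:cap}

Constraints $R_i\leq c_i$ can be absorbed into the cost. Let $L=1+\sum_i(\varphi_i(N)-\varphi_i(0))$, and replace $\varphi_i(x)$ by
\[
\varphi_i(x)+L\max\{x-c_i,0\},
\]
which is again convex and non-decreasing. An integer vector that violates a constraint now costs more than $\sum_i\varphi_i(N)$. On the other hand, if some achievable vector satisfies the constraints, then so does one with $R(\mcl{M})\leq N$, by the deletion argument in Appendix~\ref{app:budget}. That vector costs at most $\sum_i\varphi_i(N)$.

Hence the optimum for the new cost satisfies the constraints whenever any scheme does, and it is then optimal for the constrained problem. This completes the proof of Theorem~\ref{thm:main}. The same reduction applies to the randomized algorithm. It also applies to a fixed budget $\beta$, with $\beta$ in place of $N$ in the definition of $L$.

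\section{Conclusion}\label{sec:conclusion}

A code in which no transmission is wasted meets the cut-set bound for every user, and waste can be detected by looking at pairs of users. Repairing it makes the known greedy algorithm for data exchange deterministic, with no separate rate oracle or network code construction.

\appendices

\section{Proof of Lemma~\ref{lm:greedy}}\label{app:greedy}

A returned code has its rate vector in $P_\beta$ by Remark~\ref{rmk:cut}, which settles the case $P_\beta=\emptyset$. Assume $P_\beta\neq\emptyset$, and put $f(\mcl{S})=r(\mcl{S})+\beta-N$. Then $P_\beta$ consists of the vectors $\mbf{y}\geq\mbf{0}$ with $y(\mcl{M})=\beta$ and $y(\mcl{S})\leq f(\mcl{S})$ for all non-empty $\mcl{S}$. Initially and after every round we have $d(l)=\rho_l(\mbf{R})$ for all $l$, so~\eqref{eq:rho} gives
\begin{equation}
l\in\mcl{T}\iff R(\mcl{S})<f(\mcl{S})\ \text{ for all }\mcl{S}\ni l. \label{eq:eligible}
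\end{equation}

We show by induction that some minimizer $\mbf{y}$ of $\Phi$ on $P_\beta$ satisfies $\mbf{y}\geq\mbf{R}$. This holds for $\mbf{R}=\mbf{0}$. Suppose that it holds at the start of a round. For any such $\mbf{y}$, every $l$ with $y_l>R_l$ lies in $\mcl{T}$ by~\eqref{eq:eligible}. Since $R(\mcl{M})<\beta$, it follows that $\mcl{T}\neq\emptyset$. Let $i$ be the chosen user. By compactness, there is a minimizer $\mbf{y}\geq\mbf{R}$ with $y_i$ largest. Suppose for a contradiction that $y_i<R_i+1$.

Call a set $\mcl{S}\ni i$ \emph{tight} if $y(\mcl{S})=f(\mcl{S})$. The set $\mcl{M}$ is tight. If $\mcl{S}$ and $\mcl{S}'$ are tight, so is their intersection, because~\eqref{eq:submod} gives
\[
y(\mcl{S}\cap\mcl{S}')\geq f(\mcl{S})+f(\mcl{S}')-f(\mcl{S}\cup\mcl{S}')\geq f(\mcl{S}\cap\mcl{S}').
\]
Let $\mcl{S}_0$ be the smallest tight set. By~\eqref{eq:eligible} and integrality, $y(\mcl{S}_0)=f(\mcl{S}_0)\geq R(\mcl{S}_0)+1$. So some $l\in\mcl{S}_0\setminus\{i\}$ has $y_l>R_l$. This $l$ lies in $\mcl{T}$, whence $\Delta_i\leq\Delta_l$.

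Move a small amount $\varepsilon>0$ from $y_l$ to $y_i$. Every tight set contains $l$, so the new vector is still in $P_\beta$, and it is still at least $\mbf{R}$. The cost of $i$ rises by $\varepsilon\Delta_i$, and by convexity the cost of $l$ falls by at least $\varepsilon\Delta_l$. The new vector is thus a minimizer with larger $y_i$, a contradiction. This completes the induction.

After the last round $R(\mcl{M})=\beta$, so $\mbf{R}=\mbf{y}$. Thus $\Phi(\mbf{R})=h(\beta)$ and $d(l)=\rho_l(\mbf{R})\geq N$ for all $l$. \qed

\section{Proof of Lemma~\ref{lm:budget}}\label{app:budget}

Both $\mcl{R}$ and $\Phi$ are convex, so taking convex combinations of minimizers shows that $h$ is convex. A basis of $\Fq^N$ chosen from the rows of the $\mbf{A}_i$ is a complete code, so $h(N)<\infty$.

If $\mbf{R}$ is achievable, it is the rate vector of a complete code by Remark~\ref{rmk:cut} and Theorem~\ref{thm:repair}. Delete entries until only a basis of the span of this code remains. The result is a complete code with rate vector $\mbf{R}'\leq\mbf{R}$ and $\beta\leq N$ entries. Then $\Phi(\mbf{R})\geq\Phi(\mbf{R}')\geq h(\beta)$. \qed

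\section{Proof of Lemma~\ref{lm:pairs}}\label{app:pairs}

The space $W$ is spanned by $V_{\mcl{K}}$ and the entries sent from outside $\mcl{K}$. If these entries are independent modulo $V_{\mcl{K}}$, then $d(i)=r(\mcl{K})+R(\mcl{M}\setminus\mcl{K})$, and equality holds in~\eqref{eq:rho}.

Otherwise one of them, say $b$, satisfies $V_{\mcl{K}}+\spn{B-b}=W$. The subspace $V_i+\spn{B-b}$ has codimension at most one in $W$. If it equals $W$, then~\eqref{eq:wasted} holds with $j=i$. If not, some $V_j$ with $j\in\mcl{K}$ is not contained in it, and~\eqref{eq:wasted} holds with that $j$. In either case $b$ is wasted. \qed

\section{Proof of Lemma~\ref{lm:replace}}\label{app:replace}

Put $U=\spn{B-b}$ and $b'=a+\lambda b$. For every $\lambda$ we have $b'\in V_l\setminus W$, since $b\in V_l\cap W$.

We choose $\lambda$ so that no $d(j)$ and no $d(i,j)$ drops. These two numbers are the dimensions of $X+\spn{b}$ for the nested subspaces
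\[
X=V_j+U\quad\text{and}\quad X=V_i+V_j+U.
\]
Such a dimension drops only if $b\notin X$ and $b'\in X$. Let $X_j$ be the larger of those of the two subspaces that do not contain $b$, if there is any. It suffices that $b'\notin X_j$. As $b\notin X_j$, this excludes at most one value of $\lambda$. User $l$ excludes none, because $b\in V_l$. User $i$ excludes none, because $V_i+U\subseteq W$. So at most $m-2<q$ values are excluded, and a suitable $\lambda$ exists.

Suppose that $d(i)$ does not rise. Since no $d(i,j)$ drops, the set $\mcl{K}=\{j:d(i,j)=d(i)\}$ gains no member. It loses the user $j$ of~\eqref{eq:wasted}, for whom $d(i,j)$ becomes $\dim(W+\spn{b'})=d(i)+1$. \qed

\section{Proof of Lemma~\ref{lm:time}}\label{app:time}

A round of Algorithm~\ref{alg:greedy} raises each $\rho_i(\mbf{R})$ by at most one. So each inner loop of Algorithm~\ref{alg:repair} sees at most two values of $d(i)$ and makes at most $2m$ replacements. The whole run therefore has $\mcl{O}(m^2N)$ searches for a wasted entry and replacements. We carry out each in $\mcl{O}(m^2N^2)$ operations by Gauss--Jordan pivoting.

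For each set $\mcl{S}$ of one or two users, let $\mbf{C}_{\mcl{S}}$ be the $N\times\mcl{O}(N)$ matrix whose columns are the entries of $B$ and the rows of $\mbf{A}_j$, $j\in\mcl{S}$. Store an invertible matrix $\mbf{E}_{\mcl{S}}$ and the product $\mbf{E}_{\mcl{S}}\mbf{C}_{\mcl{S}}$, kept \emph{reduced}: for every non-zero row, some column is the corresponding unit vector. Also store all products $\mbf{E}_{\{i\}}\mbf{A}_l^T$. Setting up these $\mcl{O}(m^2)$ matrices costs $\mcl{O}(m^2N^3)$. After deleting or inserting a column, at most one pivot restores the reduced form. A replacement thus costs $\mcl{O}(N^2)$ per stored matrix.

The rest is read off in $\mcl{O}(mN^2+m^2)$ operations, as follows. The number of non-zero rows of $\mbf{E}_{\{i\}}\mbf{C}_{\{i\}}$ is $d(i)$. A vector $a$ lies in $W$ exactly when $\mbf{E}_{\{i\}}a^T$ vanishes in the other rows. So the stored products give $\mcl{K}$ and, for each $l\notin\mcl{K}$, a row $a$ of $\mbf{A}_l$ outside $W$.

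A column $b$ of $\mbf{C}_{\mcl{S}}$ lies outside the span of the other columns exactly when some row of $\mbf{E}_{\mcl{S}}\mbf{C}_{\mcl{S}}$ is non-zero only in that column. This test identifies the wasted entries and the subspaces $X_j$ of Appendix~\ref{app:replace}. The matching row of $\mbf{E}_{\mcl{S}}$ is a linear form $g_j$ that vanishes on $X_j$ but not on $b$. We take any $\lambda$ different from the at most $m-2$ values $-g_j(a)/g_j(b)$ with $j\neq i,l$. \qed

\section{Proof of Theorem~\ref{thm:rand}}\label{app:rand}

Let $s_1,\ldots,s_n$, with $n\leq\beta$, be the senders chosen by the deterministic algorithm, and let $\mbf{R}^t$ be its rate vector after round $t$. Put $z_t=u_t\mbf{A}_{s_t}$, where $u_t$ is a row of new indeterminates. Over the field of rational functions, the rows of $\mbf{A}_j$ together with $z_1,\ldots,z_t$ have rank $\rho_j(\mbf{R}^t)$. Indeed,~\eqref{eq:rho} holds over any extension field, and the deterministic code after round $t$ is a specialization that attains it.

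For each $j$, keep the rows of $\mbf{A}_j$ and those $z_t$ at which this rank increases. The kept rows are independent, so they have a non-zero maximal minor $p_j$, of degree at most one in each $u_t$. Now give the $u_t$ independent uniform values, and let the randomized algorithm use $z_t$ in round $t$ for as long as it follows the senders $s_t$. If $p=\prod_jp_j$ does not vanish, then by induction on $t$ both algorithms have the same values $d(j)$ after every round. They then choose the same senders and give the same verdict.

The Schwartz--Zippel lemma~\cite{Schwartz,Zippel} states that a non-zero polynomial of degree at most $m$ over $\Fq$ vanishes at a uniform point with probability at most $m/q$. Substitute $u_1,\ldots,u_n$ into $p$ one after another. At step $t$, apply the lemma to a non-zero coefficient of the current polynomial, viewed as a polynomial in the later indeterminates. This coefficient has degree at most $m$ in $u_t$. Hence $p$ stays non-zero with probability at least $(1-m/q)^\beta$.

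Finally, maintaining an echelon basis of each $V_j+\spn{B}$ costs $\mcl{O}(mN^3)$ at the start and $\mcl{O}(mN^2)$ per round. \qed

\end{document}
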